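\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{COROLLARY}{Corollary}[section]
\newenvironment{PROOF}{\par\noindent{\bf Proof}.}{\ \rule[-1pt]{4pt}{8pt}\par\medskip}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Wb}{\overline{W}}
\begin{document}

\begin{center}
{\large\textbf{CYCLES AND CHAOS IN MULTILOCUS SYSTEMS}}\\[1ex]
{\large\textbf{UNDER ARBITRARILY WEAK SELECTION}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\paragraph{Abstract.}
We study the classical model of viability selection and recombination with constant fitnesses. Nagylaki, Hofbauer, and Brunovsk\'y proved that every orbit converges if the equilibria of the weak-selection limit are hyperbolic and selection is weaker than a threshold that depends on the fitness scheme. We show that neither restriction can be removed. With two diallelic loci and any fixed recombination fraction, there are attracting invariant circles under arbitrarily weak selection. With more loci and any linkage map, a fixed, strictly concave fitness function makes the allele frequencies follow a prescribed vector field, to a prescribed accuracy, for all sufficiently small selection intensities. In particular, chaotic attractors occur in quasi-linkage equilibrium.
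\end{small}

\section{Introduction and Summary of Results}

Constant selection at one locus increases the mean fitness and drives a randomly mating population to an equilibrium. With two or more loci, recombination can upset this behavior. Akin~\cite{A79,A82,A83} found limit cycles in the continuous-time two-locus model. Hastings~\cite{H81} found cycles in discrete time, and Hofbauer and Iooss~\cite{HI} carried Akin's cycles over to discrete time when selection and recombination are both small. Recently, Weissman~\cite{W} found cycles and chaos under constant selection on haplotypes at three or more loci.

The picture appears to be much simpler when the recombination rates are fixed and the intensity $s$ of selection is small. The population then enters \emph{quasi-linkage equilibrium}~\cite{K65,BT,N93}: associations between loci become $\Oh(s)$, and to leading order the allele frequencies climb the gradient of the mean fitness. The basic global result is due to Nagylaki, Hofbauer, and Brunovsk\'y~\cite{NHB}. If all equilibria of this gradient system are hyperbolic, then every orbit of the exact model converges, provided $s$ is small enough. Accounts of the theory can be found in~\cite{B00,PHB}. Cycles have since been obtained in quasi-linkage equilibrium by adding another force, such as gene conversion~\cite{RRUJ} or non-independent mutation~\cite{CC}.

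The theorem of~\cite{NHB} leaves open whether weak selection by itself excludes cycling. This question has two parts.
\begin{enumerate}
\item[(I)] Given the loci and the recombination rates, is there a positive threshold, common to all fitness schemes, below which every orbit converges?
\item[(II)] Given also the fitness scheme, does every orbit converge for small $s$, without the hypothesis of hyperbolicity?
\end{enumerate}
To our knowledge, neither part has been decided. We answer both in the negative.

Question~(I) fails already for two loci with two alleles each and no position effects (Theorem~\ref{t-two}). For every recombination fraction, there are open sets of fitnesses, arbitrarily close to neutrality, for which an invariant circle without equilibria is an attractor. The rotation comes from the mechanism discovered by Akin. What has to be shown is that it still produces a stable cycle, in discrete time, as selection tends to zero at fixed recombination.

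Question~(II) fails in a much stronger sense (Theorem~\ref{t-real}). Given a smooth vector field, there is a single fitness scheme such that, for \emph{all} small $s$, the allele frequencies follow that field approximately on the time scale $s^{-2}$. The linkage map is arbitrary and may be free recombination. The fitness can be taken to be a strictly concave function of the allele counts, so it describes stabilizing selection on additive traits. Cycles of large amplitude and chaotic attractors follow (Corollary~\ref{c-chaos}).

Our proof of Theorem~\ref{t-real} rests on an intermediate result about \emph{ridges}, that is, manifolds of maxima of the mean fitness. On a ridge the gradient vanishes, and the motion is determined by the second term in the expansion of the slow dynamics. We compute this term (Theorem~\ref{t-ridge}). It is given by a one-form that need not be closed, and interactions among three loci suffice to approximate any one-form. The reduction uses substitutions that decouple slow and fast variables order by order, a technique of geometric singular perturbation theory~\cite{F79,ZKK}. The strategy of realizing prescribed vector fields on an invariant manifold is known from other equations; see, for example,~\cite{P91}.

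Section~\ref{s-model} introduces the model and expands it near linkage equilibrium. The main theorems are stated in Section~\ref{s-results}. Section~\ref{s-ridge} treats the flow on a ridge, and Section~\ref{s-real} contains the proof of Theorem~\ref{t-real}. The two-locus model is the subject of Section~\ref{s-two}. In Section~\ref{s-disc} we compare the results with the gradient picture. Two lemmas on invariant manifolds are proved in the Appendix.

\section{Multilocus Systems \label{s-model}}

There are $n$ loci with two alleles each. A gamete is a vector $\sigma\in\{-1,1\}^n$, and a state $x$ is a probability distribution on gametes. The states form a simplex $\Delta$. A zygote $(\sigma,\tau)$ has the genotype $g=\sigma+\tau$ and the viability $W(g)>0$. In particular, there are no position effects.

A \emph{recombination scheme} is a probability distribution $\rho$ on the subsets of $\{1,\dots,n\}$ with $\rho(I)=\rho(I^c)$. Draw $I$ from $\rho$ and, independently, draw $(\sigma,\tau)$ from the distribution
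\[
 x(\sigma)x(\tau)W(\sigma+\tau)/\Wb ,\qquad
 \Wb=\sum_{\sigma,\tau}x(\sigma)x(\tau)W(\sigma+\tau).
\]
The next state $x'=T(x)$ is the distribution of the gamete that agrees with $\sigma$ on $I$ and with $\tau$ on $I^c$. A prime always denotes the next generation.

For a set $K$ of at least two loci, let $r_K$ be the probability that $K$ meets both $I$ and $I^c$. We always assume that $r_{\{i,j\}}>0$ for $i\ne j$. Then
\begin{equation}
 0<r_K\le r_{\hat K}\le 1 \quad\text{if } K\subset \hat K. \label{r-mono}
\end{equation}

Let $m_i$ be the mean of $\sigma_i$, so the allele frequencies are $(1\pm m_i)/2$. Put
\[
 \xi_i=\sigma_i-m_i,\quad v_i=1-m_i^2,\quad
 \xi_K=\prod_{i\in K}\xi_i,\quad v_K=\prod_{i\in K}v_i .
\]
The \emph{linkage disequilibrium} $D_K$, $|K|\ge2$, is the mean of $\xi_K$. If $\pi_m$ is the product distribution with means $m\in(-1,1)^n$, then
\begin{equation}
 x=\pi_m\Big(1+\sum_{|K|\ge2}D_K\xi_K/v_K\Big). \label{x-exp}
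\end{equation}
Thus $(m,D)$ are coordinates in the interior of $\Delta$.

We write $W=1+sw$. Call a polynomial \emph{admissible} if it has degree at most two in each variable. Every function $w$ on $\{-2,0,2\}^n$ extends uniquely to an admissible polynomial, again denoted by $w$. Let $\langle\,\cdot\,\rangle$ be the mean with respect to $\pi_m\otimes\pi_m$, and set
\[
 \Psi(m)=\langle w\rangle .
\]
One obtains $\Psi$ from $w$ by the substitutions
\begin{equation}
 g_i\mapsto 2m_i,\qquad g_i^2\mapsto 2+2m_i^2 . \label{subst}
\end{equation}
Hence $w\mapsto\Psi$ is a bijection of the admissible polynomials, and we may prescribe $\Psi$ instead of $w$. Define
\[
 a_K=2^{-|K|}\Big(\prod_{i\in K}\frac{\partial}{\partial m_i}\Big)\Psi ,\qquad a_i=a_{\{i\}} .
\]
The \emph{weak-selection limit} is the gradient system
\begin{equation}
 \dot m=\tfrac12G^{-1}\nabla\Psi ,\qquad G=\operatorname{diag}(1/v_i). \label{wsl}
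\end{equation}
For diallelic loci, the result of~\cite{NHB} reads as follows. We quote it for comparison only.

\begin{THEOREM}\label{t-NHB}
Fix $\rho$ and $w$, and assume that all equilibria of Eq.~\eqref{wsl} in $[-1,1]^n$ are hyperbolic. If $s>0$ is small enough, every orbit of $T$ converges to an equilibrium.
\end{THEOREM}

We need the dynamics to one order beyond Eq.~\eqref{wsl}. For $|K|\ge2$, define the one-form
\begin{equation}
 \omega_K=\sum_i\omega_{K,i}\,dm_i
 =d(a_Kv_K)+\sum_{i\in K}a_{K\setminus i}\,v_{K\setminus i}\,dm_i . \label{omega}
\end{equation}
Expansions of the following type go back to~\cite{BT,N93}.

\begin{LEMMA}\label{l-exp}
For $m$ in a compact subset of $(-1,1)^n$ and small $(D,s)$,
\begin{align}
 m_i'-m_i&=\frac{s\,v_i}{\Wb}\Big[a_i+\sum_{|K|\ge2}\frac{D_K}{v_K}\,\omega_{K,i}+\Oh(|D|^2)\Big], \label{m-eq}\\
 D_K'&=(1-r_K)D_K+s\,a_Kv_K+\Oh(|D|^2+s^2). \label{D-eq}
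\end{align}
The remainders are quadratic forms in $D$ and in $(D,s)$, respectively, with smooth coefficients.
\end{LEMMA}

\begin{PROOF}
The map $T$ is smooth in $(m,D,s)$. Let $\hat\xi$ be the analogue of $\xi$ for the gamete $\tau$. We have $\partial\pi_m/\partial m_i=\pi_m\xi_i/v_i$, and $w$ is unchanged when $\sigma_i$ and $\tau_i$ are exchanged. Therefore,
\begin{equation}
 \langle\xi_Kw\rangle=a_Kv_K . \label{aK}
\end{equation}
Differentiating this identity with respect to $m_i$, and then exchanging $\sigma$ and $\tau$ in one term, we find
\[
 v_i\,\omega_{K,i}=\langle(\xi_i+\hat\xi_i)\xi_Kw\rangle=\langle\xi_i(\xi_K+\hat\xi_K)w\rangle .
\]
Recombination does not change allele frequencies, so
\[
 \Wb(m_i'-m_i)=s\sum_{\sigma,\tau} x(\sigma)x(\tau)\,\xi_i\,w(\sigma+\tau).
\]
Inserting Eq.~\eqref{x-exp} gives Eq.~\eqref{m-eq}.

It remains to find the terms of $D'$ that are linear in $(D,s)$. If $s=0$, the two gametes are independent, $m'=m$, and
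\begin{equation}
 D_K'=\sum_I\rho(I)D_{K\cap I}D_{K\setminus I},\qquad D_\emptyset=1,\quad D_{\{i\}}=0 . \label{neutral}
\end{equation}
The linear part is $(1-r_K)D_K$. If $D=0$, the distribution of $(\sigma,\tau)$ after selection is invariant under exchanges at any set of loci, so $x'$ is the distribution of $\sigma$. By Eq.~\eqref{aK}, the mean of $\xi_K$ under $x'$ is $sa_Kv_K+\Oh(s^2)$ for every nonempty $K$. For $|K|\ge2$, centering at $m'$ instead of $m$ changes this mean by $\Oh(s^2)$.
\end{PROOF}

\section{Nonconvergence under Weak Selection \label{s-results}}

By an \emph{attractor} we mean the intersection of the forward images of a compact set that is mapped into its own interior. If an attractor contains no equilibrium, then an open set of orbits fails to converge.

\begin{THEOREM}\label{t-two}
Let $n=2$, and fix $r=r_{\{1,2\}}>0$. There is a constant $C$ with the following property. For every sufficiently small $\eps>0$, there is a nonempty open set of fitnesses $W$ with $\max|W-1|\le C\eps$ for which $T$ has, as an attractor in the interior of $\Delta$, a $C^1$ circle without equilibria.
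\end{THEOREM}

A \emph{domain} is the closure of a bounded open set with smooth boundary. A vector field is \emph{inward} on a domain $V$ if it is smooth near $V$ and points strictly into $V$ along the boundary.

\begin{THEOREM}\label{t-real}
Let $X$ be inward on a domain $V\subset(-1,1)^d$, and let $\delta_0>0$. There is an $n$ such that, for every recombination scheme on $n$ loci, there are a constant $c>0$ and an admissible polynomial $w$, strictly concave on $[-2,2]^n$, with the following property.

For $W=1+sw$ and all sufficiently small $s>0$, there are a $C^1$ embedding $\iota_s$ of $V$ into the interior of $\Delta$ and a vector field $X_s$ on $V$ such that
\begin{equation}
 T(\iota_s(y))=\iota_s\big(y+cs^2X_s(y)\big),\qquad \|X_s-X\|_{C^1(V)}<\delta_0 . \label{conj}
\end{equation}
At the state $\iota_s(y)$, we have $m_j=y_j+\Oh(s)$ for $j=1,\dots,d$, and $D=\Oh(s)$. The manifold $\iota_s(V)$ lies in a compact set that is mapped into its own interior, and it attracts this set uniformly.
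\end{THEOREM}

\begin{COROLLARY}\label{c-chaos}
For each of the following two statements there is an $n$ such that, for every recombination scheme on $n$ loci, some strictly concave $w$ makes the statement true for $W=1+sw$ and all sufficiently small $s>0$.
\begin{enumerate}
\item[(a)] A $C^1$ circle without equilibria is an attractor of $T$. Its projection to the $(m_1,m_2)$-plane is within a prescribed distance of a prescribed smooth simple closed curve in $(-1,1)^2$.
\item[(b)] The map $T$ has an attractor without equilibria on which every orbit has a positive Lyapunov exponent.
\end{enumerate}
For each such $s$, the statement remains true for all fitnesses close enough to $W$.
\end{COROLLARY}

\paragraph{Remark.}
Theorem~\ref{t-two} answers Question~(I), and either part of Corollary~\ref{c-chaos} answers Question~(II). The hyperbolicity assumed in Theorem~\ref{t-NHB} is generic~\cite{NHB}, so the open sets in Theorem~\ref{t-two} contain schemes that satisfy it. Thus the threshold in Theorem~\ref{t-NHB} has no positive lower bound even among hyperbolic schemes with $\max|w|=1$.

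\section{The Flow on a Ridge \label{s-ridge}}
Let $V\subset\R^d$ be a domain, and let $\iota$ be a smooth map into $(-1,1)^n$, defined near $V$, whose first $d$ components are $y_1,\dots,y_d$. We call its image a \emph{ridge} of $\Psi$ if, at each of its points, $\nabla\Psi=0$ and the Hessian of $\Psi$ is negative semidefinite of rank $n-d$. Set
\begin{equation}
 \eta=\sum_{|K|\ge2}\frac{a_K}{r_K}\,\omega_K , \label{eta}
\end{equation}
and identify $\eta$ with the column vector of its components. With $J=\partial\iota/\partial y$, define
\begin{equation}
 X^0=(J^TGJ)^{-1}J^T\eta , \label{X0}
\end{equation}
where $G$ and $\eta$ are evaluated at $\iota(y)$. Thus $X^0$ is the vector field dual to $\iota^*\eta$ in the metric induced by $G$.

\begin{THEOREM}\label{t-ridge}
Assume that $\iota$ parametrizes a ridge of $\Psi$ and that $X^0$ is inward on $V$. For small $s>0$, there is a $C^1$ embedding $\iota_s$ of $V$ into the interior of $\Delta$, with $m=\iota(y)+\Oh(s)$ and $D=\Oh(s)$ at $\iota_s(y)$, such that
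\[
 T(\iota_s(y))=\iota_s\big(y+s^2\tilde X_s(y)\big),\qquad \|\tilde X_s-X^0\|_{C^1(V)}=\Oh(s^{1/2}).
\]
The manifold $\iota_s(V)$ lies in a compact set that is mapped into its own interior, and it attracts this set uniformly.
\end{THEOREM}

\begin{PROOF}
Let $H(y)$ be one half of the Hessian of $\Psi$ at $\iota(y)$; then $HJ=0$. Since the ridge is a graph, the Gram--Schmidt process gives a smooth $n\times(n-d)$ matrix $N(y)$ with
\[
 N^TGN=I,\qquad N^TGJ=0 .
\]
The matrix $B=-N^THN$ is symmetric and positive definite. The formula $m=\iota(y)+N(y)u$ defines coordinates $(y,u)$ near the ridge. At $u=0$, their differentials are
\begin{equation}
 dy=(J^TGJ)^{-1}J^TG\,dm,\qquad du=N^TG\,dm . \label{frame}
\end{equation}
Put $u_1=B^{-1}N^T\eta$ and $\theta_K=a_Kv_K/r_K$, both evaluated at $\iota(y)$. Introduce variables $U$ and $F$ by
\begin{equation}
 u=s\big(u_1(y)+U\big),\qquad D=s\,\theta(y)+s^{3/2}F . \label{scale}
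\end{equation}
We work in a fixed bounded neighborhood of the set $y\in V$, $|U|\le1$, $|F|\le1$. For small $s$, its points are interior states. Below, $\Oh(s^k)$ denotes $s^k$ times a smooth function of $(y,U,F,s^{1/2})$, so each estimate holds in $C^1$.

The vector with components $a_i$ is $sHN(u_1+U)+\Oh(s^2)$. Hence Eq.~\eqref{m-eq} gives
\[
 m'-m=s^2G^{-1}\big[HN(u_1+U)+\eta\big]+\Oh(s^{5/2}).
\]
Since $u=\Oh(s)$ and $m'-m=\Oh(s^2)$, we may use Eq.~\eqref{frame} to compute the increments of $y$ and $u$, with an error $\Oh(s^3)$. The identities $J^TH=0$ and $Bu_1=N^T\eta$ yield
\[
 y'-y=s^2X^0+\Oh(s^{5/2}),\qquad u'-u=-s^2BU+\Oh(s^{5/2}).
\]
The increments of $u_1(y)$ and $\theta(y)$ are $\Oh(s^2)$. Using also Eq.~\eqref{D-eq}, we obtain
\begin{align*}
 y'&=y+s^2\big[X^0(y)+\Oh(s^{1/2})\big],\\
 U'&=U+s\big[-B(y)U+\Oh(s^{1/2})\big],\\
 F_K'&=F_K+\big[-r_KF_K+\Oh(s^{1/2})\big].
\end{align*}
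Lemma~\ref{l-graph} applies with $\delta=s^2$, $\gamma_1=s$, $\gamma_2=1$, and $\bar e=\Oh(s^{1/2})$. Its invariant graph is the required manifold.
\end{PROOF}

\section{Realization of Vector Fields \label{s-real}}

We now construct a ridge on which $X^0$ is close to a multiple of $X$. The building block is a pair of loci whose allele frequencies are held together by selection.

\subsection{Tied Pairs}

Group the loci into pairs $\{\alpha,\bar\alpha\}$, each named after its first locus, and consider
\begin{equation}
 \Psi_0=-2\sum_\alpha\psi_\alpha\,(m_\alpha-m_{\bar\alpha})^2 . \label{Psi0}
\end{equation}
Each \emph{tie strength} $\psi_\alpha$ is either constant or \emph{modulated}. The latter means that
\[
 \psi_\alpha=1+\mu(m_\beta-\tfrac12)
\]
for a constant $\mu$ and a locus $\beta=\beta(\alpha)$ of another pair. The polynomial $\Psi_0$ is admissible. Write $r_\alpha=r_{\{\alpha,\bar\alpha\}}$ and, for a modulated pair,
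\[
 \hat r_\alpha=r_{\{\alpha,\bar\alpha,\beta\}},\qquad
 \chi_\alpha=\frac1{2r_\alpha}-\frac1{4\hat r_\alpha}.
\]
By Eq.~\eqref{r-mono}, $\chi_\alpha>0$ for every recombination scheme.

\begin{LEMMA}\label{l-tie}
On the subspace where $m_\alpha=m_{\bar\alpha}$ for all $\alpha$, the form $\eta$ of $\Psi_0$ restricts to $\sum_\alpha\eta_\alpha$, where
\begin{equation}
 \eta_\alpha=
 \begin{cases}
 r_\alpha^{-1}\psi_\alpha^2\,d(v_\alpha^2) & \text{if $\psi_\alpha$ is constant},\\[1ex]
 \chi_\alpha\psi_\alpha^2\,d(v_\alpha^2)+dS_\alpha & \text{if $\psi_\alpha$ is modulated},
 \end{cases} \label{eta-alpha}
\end{equation}
and
\[
 S_\alpha=\Big(\frac1{2r_\alpha}+\frac1{4\hat r_\alpha}\Big)\psi_\alpha^2v_\alpha^2+\frac{\mu^2}{4\hat r_\alpha}\,v_\alpha^2v_\beta .
\]
\end{LEMMA}

\begin{PROOF}
A term of $\Psi_0$ contributes to $a_K$ on this subspace only if $K$ contains both loci of its pair. The only nonzero coefficients are therefore
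\[
 a_{\{\alpha,\bar\alpha\}}=\psi_\alpha \quad\text{and, for a modulated pair,}\quad a_{\{\alpha,\bar\alpha,\beta\}}=\mu/2 .
\]
By Eqs.~\eqref{omega} and~\eqref{eta}, the set $\{\alpha,\bar\alpha\}$ contributes
\[
 \frac{\psi_\alpha}{r_\alpha}\,d(\psi_\alpha v_\alpha^2)
 =\frac1{2r_\alpha}\big[d(\psi_\alpha^2v_\alpha^2)+\psi_\alpha^2\,d(v_\alpha^2)\big].
\]
Since $\mu\,dm_\beta=d\psi_\alpha$, the set $\{\alpha,\bar\alpha,\beta\}$ contributes
\begin{multline*}
 \frac{\mu}{2\hat r_\alpha}\Big[\frac\mu2\,d(v_\alpha^2v_\beta)+\psi_\alpha v_\alpha^2\,dm_\beta\Big]\\
 =\frac1{4\hat r_\alpha}\big[\mu^2d(v_\alpha^2v_\beta)+d(\psi_\alpha^2v_\alpha^2)-\psi_\alpha^2\,d(v_\alpha^2)\big].
\end{multline*}
Adding these contributions gives Eq.~\eqref{eta-alpha}.
\end{PROOF}

For $\mu\ne0$, the form $\psi_\alpha^2\,d(v_\alpha^2)$ is not closed. All nongradient behavior in Theorem~\ref{t-real} comes from this term.

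\subsection{Construction of the Ridge}

We may assume $\delta_0$ so small that every smooth field within $\delta_0$ of $X$ is inward on $V$. Choose polynomials $P_1,\dots,P_d$, of degree at most $\ell$, such that the field $\hat X$ with components
\[
 \hat X_j=\tfrac12(1-y_j^2)P_j(y)
\]
satisfies $\|\hat X-X\|_{C^1(V)}<\delta_0/3$. Put $L=4\ell+4$. We use $n=2(dL+2d+1)$ loci, a number that does not depend on $\rho$. They form
\begin{itemize}
\item $d$ \emph{main} pairs, named $j=1,\dots,d$;
\item $dL$ \emph{copy} pairs, named $(j,t)$ with $1\le j\le d$ and $1\le t\le L$;
\item $d$ \emph{driver} pairs, named $\beta_1,\dots,\beta_d$;
\item one \emph{balancing} pair, named $b$.
\end{itemize}
Four small positive parameters $\mu,\kappa,\kappa_1,\nu$ will be chosen in this order. The constant in an error term $\Oh(\cdot)$ may depend on the parameters chosen earlier, and errors are measured in $C^1(V)$.

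The tie strengths are
\[
 \psi_{(j,1)}=1+\mu(m_{\beta_j}-\tfrac12),\qquad
 \psi_b=\Big(\frac{2r_b}{3\kappa_1}\Big)^{1/2},
\]
and $\psi_\alpha=1$ for all other pairs. Write $\chi_j=\chi_{(j,1)}$. Define $\iota(y)$ by $m_{\bar\alpha}=m_\alpha$ and
\begin{equation}
 \begin{aligned}
 m_j&=y_j, & m_{(j,t)}&=\tfrac12+\kappa y_j,\\
 m_{\beta_j}&=\tfrac12-\frac{\kappa P_j(y)}{3\chi_j}, & m_b&=\tfrac12+\kappa_1S(y).
 \end{aligned} \label{iota}
\end{equation}
Here $S$ is the polynomial
\begin{equation}
 S=\sum_\alpha\frac{v_\alpha^2}{r_\alpha}+\sum_{j=1}^d\big(S_{(j,1)}+\chi_jv_{(j,1)}^2\big), \label{S}
\end{equation}
where the first sum is over the pairs other than $b$ with constant tie strength. The right member does not involve $m_b$, and it is expressed in terms of $y$ by the other formulas in Eq.~\eqref{iota}. Its degree is at most $L$. For small $\kappa$ and $\kappa_1$, the map $\iota$ takes a neighborhood of $V$ into $(-1,1)^n$.

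Next we make the image of $\iota$ a ridge. For a copy pair $\alpha=(j,t)$, let $\phi_\alpha=\frac12+\kappa m_j$. For a driver or balancing pair $\alpha$, let $\phi_\alpha$ be the polynomial for $m_\alpha$ in Eq.~\eqref{iota}, with each power $y_j^e$ replaced by
\[
 \kappa^{-e}\prod_{t=1}^{e}\big(m_{(j,t)}-\tfrac12\big).
\]
This is possible because $e\le L$. Each $\phi_\alpha$ has degree at most one in each variable and does not involve $m_\alpha$. Hence
\begin{equation}
 \Psi=\Psi_0-\nu\sum_{\alpha\ \text{not main}}(m_\alpha-\phi_\alpha)^2 \label{Psi}
\end{equation}
is admissible. It is the negative of a sum of $n-d$ squares with weights that are positive on the cube for $\mu<2/3$. The functions being squared vanish on the image of $\iota$. Their differentials are independent, because these functions determine successively the copy loci, the driver and balancing loci, and the partners $\bar\alpha$. Therefore the image of $\iota$ is a ridge of $\Psi$ for every $\nu>0$.

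\subsection{Proof of Theorem~\ref{t-real}}

The form $\eta$ is quadratic in $\Psi$, and $\iota$ does not depend on $\nu$. Lemma~\ref{l-tie} and Eq.~\eqref{S} thus give
\begin{equation}
 \iota^*\eta=dS+\eta_b+\sum_{j=1}^d\chi_j\big(\psi_{(j,1)}^2-1\big)\,d\big(v_{(j,1)}^2\big)+\Oh(\nu). \label{pull}
\end{equation}
The derivative of $(1-m^2)^2$ at $m=\frac12$ is $-\frac32$. By the choice of $\psi_b$,
\[
 \eta_b=\frac2{3\kappa_1}\Big(-\frac32\kappa_1+\Oh(\kappa_1^2)\Big)dS=-dS+\Oh(\kappa_1).
\]
Furthermore,
\[
 \psi_{(j,1)}^2-1=-\frac{2\mu\kappa P_j}{3\chi_j}+\Oh(\kappa^2),\qquad
 d\big(v_{(j,1)}^2\big)=\Big(-\frac32\kappa+\Oh(\kappa^2)\Big)dy_j .
\]
Substitution in Eq.~\eqref{pull} yields
\[
 \iota^*\eta=\mu\kappa^2\sum_{j=1}^dP_j\,dy_j+\Oh(\kappa^3)+\Oh(\kappa_1)+\Oh(\nu).
\]
Only the main pairs contribute to the induced metric at leading order,
\[
 J^TGJ=\operatorname{diag}\Big(\frac2{1-y_j^2}\Big)+\Oh(\kappa^2)+\Oh(\kappa_1^2).
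\]
With $c=\mu\kappa^2$, it follows from Eq.~\eqref{X0} that
\begin{equation}
 c^{-1}X^0=\hat X+\Oh(\kappa)+\Oh(\kappa_1)+\Oh(\nu). \label{X0-final}
\end{equation}

We turn to concavity. By Eq.~\eqref{subst}, the polynomial $-2(m_\alpha-m_{\bar\alpha})^2$ corresponds to the fitness
\[
 4-g_\alpha^2+g_\alpha g_{\bar\alpha}-g_{\bar\alpha}^2 ,
\]
whose Hessian has eigenvalues $-1$ and $-3$. Every locus belongs to a pair, and $\psi_b\ge1$ for small $\kappa_1$. The Hessian of $w$ on $[-2,2]^n$ is therefore at most $(-1+\Oh(\mu)+\Oh(\nu))I$. The constant in $\Oh(\mu)$ depends only on $n$.

Choose $\mu$, $\kappa$, $\kappa_1$, and $\nu$ successively so small that $w$ is strictly concave and the error in Eq.~\eqref{X0-final} is less than $\delta_0/3$. This fixes $w$, independently of $s$. The field $X^0$ is inward on $V$, and Theorem~\ref{t-ridge} gives Eq.~\eqref{conj} with $X_s=c^{-1}\tilde X_s$. This proves Theorem~\ref{t-real}.

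\subsection{Proof of Corollary~\ref{c-chaos}}

For part~(a), take $d=2$ and a field $X$ that has the prescribed curve as an attracting hyperbolic periodic orbit. For part~(b), take $d=3$ and a field $X$ that has the suspension of the Plykin attractor~\cite{Pl} as an attractor, in a solid torus inside $(-1,1)^3$. In both cases, let $V$ be a domain on which $X$ is inward and whose maximal invariant set is this attractor.

Apply Theorem~\ref{t-real} with $\delta_0$ small, and then Lemma~\ref{l-flow} with $\delta=cs^2$. Since $\iota_s(V)$ attracts uniformly, the attractor of $T$ is the image under $\iota_s$ of the attractor of $y\mapsto y+cs^2X_s(y)$. This gives (a) and~(b).

For fixed $s$, keep the coordinates~\eqref{scale} and perturb $W$. The error terms to which Lemma~\ref{l-graph} was applied depend continuously on $W$ in $C^1$. Both lemmas therefore apply to all nearby fitnesses as well.

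\section{The Two-Locus Model \label{s-two}}

We now prove Theorem~\ref{t-two}. In place of a ridge, we use a monkey saddle of $\Psi$. The rotation then appears at third order in the strength of selection, and we extract it from the exact equations. In this section the intensity is absorbed into the fitness, so $W=1+w$.

\subsection{The Exact Equations}

Write $D=D_{\{1,2\}}$ and $a=a_{\{1,2\}}$. Assume that $\Psi$ has no term $m_1^2m_2^2$ and that $w(0,0)=0$. Put
\[
 A_i=a_i+D\,\partial a/\partial m_i .
\]
For one locus, an admissible $w$ satisfies
\[
 w(\sigma+\tau)=\Psi+\frac12\frac{d\Psi}{dm}(\xi+\hat\xi)+\frac12\frac{d^2\Psi}{dm^2}\,\xi\hat\xi .
\]
Apply this identity at both loci, and average over $\tau$ with respect to $x$. The marginal value of $w$ for the gamete $\sigma$ is found to be
\[
 \Psi+aD+A_1\xi_1+A_2\xi_2+a\xi_1\xi_2 .
\]
Since $\xi_i^2=v_i-2m_i\xi_i$, the means of $\xi_1^2\xi_2$, $\xi_1\xi_2^2$, and $\xi_1^2\xi_2^2$ are $-2m_1D$, $-2m_2D$, and $v_1v_2+4m_1m_2D$.

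Recombination changes the mean of $\xi_1\xi_2$ by $-r/2$ times the mean, after selection, of $(\sigma_1-\tau_1)(\sigma_2-\tau_2)$. This product vanishes except for double heterozygotes, which have fitness one. The change is therefore $-rD/\Wb$. Altogether,
\begin{align}
 \Wb(m_1'-m_1)&=v_1A_1+DA_2-2m_1Da, \label{e1}\\
 \Wb(m_2'-m_2)&=v_2A_2+DA_1-2m_2Da, \label{e2}\\
 \Wb\big[D'-D+(m_1'-m_1)(m_2'-m_2)\big]
 &=-rD+(v_1v_2+4m_1m_2D-D^2)a \notag\\
 &\qquad-2D(m_1A_1+m_2A_2). \label{e3}
\end{align}

\subsection{Choice of the Fitnesses}

Let $m^*=(\frac12,0)$ and $z=m-m^*$. Set
\[
 q=\frac3{4r},\qquad k=\frac3{8r^2},
\]
so that $rq=\frac34$, $rk=\frac12q$, and $q^2=\frac32k$. We take
\begin{equation}
 \Psi=\Psi^*+2a_1^*z_1+2a_2^*z_2+h_1z_1^2+h_2z_2^2+4a^*z_1z_2+2\eps(z_1^2z_2-z_1z_2^2), \label{Psi2}
\end{equation}
where
\begin{equation}
 a^*=\tfrac12q\eps^2-\tfrac57k\eps^3,\qquad
 h_1=-q\eps^2+(3+\lambda)k\eps^3,\qquad h_2=-q\eps^2 . \label{coef}
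\end{equation}
The number $\lambda$ is independent of $\eps$ and is fixed in Section~\ref{ss-hopf}. We have
\begin{align*}
 a&=a^*+\eps(z_1-z_2),\\
 A_1&=a_1^*+\eps D+h_1z_1+2a^*z_2+\eps(2z_1z_2-z_2^2),\\
 A_2&=a_2^*-\eps D+h_2z_2+2a^*z_1+\eps(z_1^2-2z_1z_2).
\end{align*}

The linear coefficients are chosen to place an equilibrium over $m^*$. At $m=m^*$ and $a=a^*$, set the right members of Eqs.~\eqref{e1}--\eqref{e3} equal to zero and regard $(A_1,A_2,D)$ as unknowns. For $a^*=0$, the origin is a solution, with Jacobian $\operatorname{diag}(\frac34,1,-r)$. The implicit function theorem gives a solution that is smooth in $\eps$ and satisfies
\[
 A_i^*=\Oh(\eps^4),\qquad D^*=qa^*+\Oh(\eps^4)=\tfrac12q^2\eps^2+\Oh(\eps^3).
\]
Put $a_1^*=A_1^*-\eps D^*$ and $a_2^*=A_2^*+\eps D^*$. Finally, choose $\Psi^*$ so that $w(0,0)=0$. All coefficients of $\Psi$ are $\Oh(\eps)$. Hence $\max|W-1|=\Oh(\eps)$ and $\Wb=1+\Oh(\eps)$.

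\subsection{Reduction to a Planar System}

Introduce variables $Y\in\R^2$ and $F\in\R$ by
\begin{equation}
 z=\eps^2Y,\qquad D=D^*+\eps^3q(Y_1-Y_2)-\eps^4kY_1+\eps^{9/2}F . \label{scale2}
\end{equation}
They range over a fixed bounded set. All remainders below are smooth in $(Y,F,\eps^{1/2})$ after division by the indicated power of $\eps$.

By Eq.~\eqref{coef}, the terms of order $\eps^4$ cancel in $A_i-A_i^*$, and
\begin{align*}
 A_1-A_1^*&=\eps^5\big[(2+\lambda)kY_1-\tfrac{10}7kY_2+2Y_1Y_2-Y_2^2\big]+\Oh(\eps^{11/2}),\\
 A_2-A_2^*&=\eps^5\big[-\tfrac37kY_1+Y_1^2-2Y_1Y_2\big]+\Oh(\eps^{11/2}).
\end{align*}
Also,
\begin{align*}
 Da-D^*a^*&=\tfrac32k\,\eps^5(Y_1-Y_2)+\Oh(\eps^6),\\
 v_1v_2a-\tfrac34a^*&=\tfrac34\eps^3(Y_1-Y_2)-\tfrac12q\,\eps^4Y_1+\Oh(\eps^5).
\end{align*}
From each right member of Eqs.~\eqref{e1}--\eqref{e3}, subtract its value at $(m^*,D^*)$, which is zero. We have $A_i=\Oh(\eps^4)$, while $D$, $a$, and $z$ are $\Oh(\eps^2)$. The three right members are therefore
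\begin{gather*}
 \tfrac34(A_1-A_1^*)-(Da-D^*a^*)+\Oh(\eps^6),\\
 (A_2-A_2^*)+\Oh(\eps^6),\\
 -r(D-D^*)+(v_1v_2a-\tfrac34a^*)+\Oh(\eps^6).
\end{gather*}
The last expression equals $-r\eps^{9/2}F+\Oh(\eps^5)$. The first two show that $Y'-Y=\Oh(\eps^3)$, so the terms in $Y$ in the formula~\eqref{scale2} for $D$ change by $\Oh(\eps^6)$ in one generation. With $Y=kZ$, the map becomes
\begin{equation}
 Z'=Z+k\eps^3\big[X(Z)+\Oh(\eps^{1/2})\big],\qquad F'=F-rF+\Oh(\eps^{1/2}), \label{red2}
\end{equation}
where
\begin{equation}
 \begin{aligned}
 X_1&=\tfrac34\big(\lambda Z_1+\tfrac47Z_2+2Z_1Z_2-Z_2^2\big),\\
 X_2&=-\tfrac37Z_1+Z_1^2-2Z_1Z_2 .
 \end{aligned} \label{planar}
\end{equation}
The field $X$ depends neither on $\eps$ nor on $r$.

\subsection{Proof of Theorem~\ref{t-two} \label{ss-hopf}}

For small $\lambda$, the eigenvalues of $X$ at the origin have real part $3\lambda/8$. At $\lambda=0$ they are $\pm3i/7$. For $\lambda=0$, the derivative along $X$ of the function
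\[
 \tfrac12(Z_1^2+Z_2^2)-\tfrac73\big(\tfrac56Z_1^3+\tfrac{11}{12}Z_2^3\big)
\]
has no quadratic or cubic terms. It equals
\[
 -\tfrac73\big(\tfrac{15}4Z_1^3Z_2+\tfrac78Z_1^2Z_2^2-\tfrac{11}2Z_1Z_2^3\big),
\]
whose mean over the unit circle is $-49/192$. The first Lyapunov coefficient is thus negative. By the Hopf bifurcation theorem~\cite[Section~3.4]{GH}, the field $X$ has an attracting hyperbolic periodic orbit for small $\lambda>0$.

Fix such a $\lambda$. Choose an annulus $V$ on which $X$ is inward and whose maximal invariant set is this orbit. Apply Lemma~\ref{l-graph} to Eq.~\eqref{red2}, with $\delta=k\eps^3$ and a single fast block, and then apply Lemma~\ref{l-flow}(a). For all small $\eps$, we obtain an attractor that is a $C^1$ circle without equilibria. It lies in the interior of $\Delta$ by Eq.~\eqref{scale2}.

For fixed $\eps$, the remainders in Eq.~\eqref{red2} depend continuously on $W$ in $C^1$. The conclusion therefore holds on a neighborhood of $W$, and Theorem~\ref{t-two} follows.

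\paragraph{Remark.}
The circle has a diameter of order $\eps^2$, and one revolution takes a number of generations of order $\eps^{-3}$. By contrast, the diameter of the circle in Corollary~\ref{c-chaos}(a) does not tend to zero with $s$.

\section{Relation to the Gradient Picture \label{s-disc}}

The gradient system~\eqref{wsl} describes motion at the speed $s$, whereas the motion in Theorem~\ref{t-real} has the speed $s^2$. Sustained motion in the interior cannot be faster. The argument is a version of Nagylaki's analysis of the mean fitness~\cite{N93}.

Let $\max|w|\le1$ and $s$ be small, and consider an orbit along which $m$ stays in a compact subset of $(-1,1)^n$. The map $T$ differs from the neutral map~\eqref{neutral} by $\Oh(s)$. Induction on $|K|$ shows that eventually $D=\Oh(s)$. Then $m_i'-m_i=sv_ia_i+\Oh(s^2)$, and Taylor's formula gives
\[
 \Psi(m')-\Psi(m)\ge s^{-1}|m'-m|^2-Cs^3 .
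\]
The constant $C$ depends only on $n$, $\rho$, and the compact set. Since $\Psi$ is bounded, the upper limit of the time averages of $|m'-m|^2$ is at most $Cs^4$. Weak selection thus limits the speed of recurrent motion to $\Oh(s^2)$. Theorem~\ref{t-real} shows that this order is attained and that, at this order, the motion is essentially unrestricted.

The construction has limitations. The fitnesses are finely tuned, and we make no claim that such behavior is common in nature. We have not tried to minimize the number of loci in Corollary~\ref{c-chaos}.

The fitness in Theorem~\ref{t-real} can be made arbitrarily close to a concave quadratic polynomial by decreasing $\mu$ and $\nu$, but it is not exactly quadratic. For a quadratic $w$, the coefficients $a_{\{i,j\}}$ are constant and those of higher order vanish. On a ridge, Eq.~\eqref{eta} then reduces to
\[
 \eta=d\sum_{i<j}a_{\{i,j\}}^2\,v_iv_j/r_{\{i,j\}} ,
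\]
so the second-order flow is again a gradient. We do not decide whether exactly quadratic stabilizing selection can cycle on a still longer time scale.

\appendix
\section{Auxiliary Lemmas}

The first lemma is a version of the graph transform with three time scales. Let $X$ be inward on a domain $V\subset\R^d$. Let $\mathcal B$ be the product of one or two closed Euclidean unit balls, with points $\zeta=(\zeta_b)$ and norm $|\zeta|=\max_b|\zeta_b|$. Let $C_b(y)$ be smooth, symmetric, positive definite matrices, defined near $V$.

\begin{LEMMA}\label{l-graph}
Consider a smooth map on a fixed neighborhood of $V\times\mathcal B$,
\[
 y'=y+\delta\big[X(y)+e_0(y,\zeta)\big],\qquad
 \zeta_b'=\zeta_b+\gamma_b\big[-C_b(y)\zeta_b+e_b(y,\zeta)\big].
\]
Assume that $0<\gamma_b\le1$, $\gamma_bC_b\le I$, and $0<\delta\le\bar e\gamma_b$, and that $e_0$ and the $e_b$ have $C^1$ norms at most $\bar e$. If $\bar e$ is small enough, independently of $\delta$ and $\gamma_b$, then:
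\begin{enumerate}
\item[(i)] The set $V\times\mathcal B$ is mapped into its interior.
\item[(ii)] There is a $C^1$ function $h:V\to\mathcal B$ whose graph is mapped into itself and attracts $V\times\mathcal B$ uniformly.
\item[(iii)] On the graph, the map is $y\mapsto y+\delta\tilde X(y)$, with $\|\tilde X-X\|_{C^1(V)}=\Oh(\bar e)$.
\end{enumerate}
\end{LEMMA}

\begin{PROOF}
Choose $c_0>0$ with $C_b\ge c_0I$. Then $\|I-\gamma_bC_b\|\le1-c_0\gamma_b$. This bound and the inwardness of $X$ give~(i).

Extend the map to $\R^d\times\mathcal B$ with a cutoff in $y$, letting $X$ and the errors vanish and $C_b=c_0I$ away from $V$. The hypotheses persist if $\bar e$ is increased by a fixed factor. Below, $C$ depends only on $X$ and the $C_b$, and $\gamma=\min_b\gamma_b$.

Consider functions $h:\R^d\to\mathcal B$ with $|h|\le\bar e/c_0$ and $\operatorname{Lip}h\le\Lambda\bar e\le1$. On the graph of $h$, the map $y\mapsto y'$ is a bijection of $\R^d$, and its inverse has Lipschitz constant at most $1+C\delta$. The image of the graph is therefore the graph of a function $h^*$. It satisfies
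\begin{align*}
 |h_b^*|&\le(1-c_0\gamma_b)\bar e/c_0+\gamma_b\bar e=\bar e/c_0,\\
 \operatorname{Lip}h_b^*&\le(1+C\delta)\big[(1-c_0\gamma_b)\Lambda\bar e+C\gamma_b\bar e\big]\le\Lambda\bar e ,
\end{align*}
if $\Lambda=2C/c_0$ and $\bar e$ is small. Comparing the images of $(y,\zeta)$ and $(y,h(y))$, we find
\begin{align*}
 |\zeta_b'-h_b^*(y')|&\le(1-c_0\gamma_b+\gamma_b\bar e+\Lambda\bar e^2\delta)\,|\zeta-h(y)|\\
 &\le(1-\tfrac12c_0\gamma)\,|\zeta-h(y)| .
\end{align*}
Hence $h\mapsto h^*$ is a contraction in the supremum norm, and the graph of its fixed point attracts uniformly.

If $h$ is $C^1$, with derivative $P$ at $y$, then the derivative of $h^*$ at $y'$ is
\[
 P^*=(\partial_y\zeta'+\partial_\zeta\zeta'\,P)(\partial_yy'+\partial_\zeta y'\,P)^{-1}.
\]
By the same estimates, $P\mapsto P^*$ preserves the ball $\|P\|\le\Lambda\bar e$. Its derivative in the direction $Q$ is
\[
 (\partial_\zeta\zeta'-P^*\partial_\zeta y')\,Q\,(\partial_yy'+\partial_\zeta y'\,P)^{-1},
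\]
so its Lipschitz constant is at most $(1-\frac12c_0\gamma)(1+C\delta)<1$. Apply the fiber contraction theorem~\cite{HP} to pairs $(h,P)$ with $P$ bounded and uniformly continuous. The iterates of $h=0$ converge together with their derivatives, so the fixed point is $C^1$. This proves~(ii), and (iii) holds with $\tilde X(y)=X(y)+e_0(y,h(y))$.
\end{PROOF}

The second lemma passes from a flow to its discretizations; compare~\cite{HI}.

\begin{LEMMA}\label{l-flow}
Let $X$ be inward on $V$, with flow $\varphi^t$ and attractor $\mathcal A=\bigcap_{t\ge0}\varphi^t(V)$. Let $R(y)=y+\delta\tilde X(y)$ and $\mathcal A_R=\bigcap_{j\ge0}R^j(V)$. The following statements hold if $\delta>0$ and $\|\tilde X-X\|_{C^1(V)}$ are small enough.
\begin{enumerate}
\item[(a)] If $\mathcal A$ is a hyperbolic periodic orbit, then $\mathcal A_R$ is a $C^1$ circle, close to $\mathcal A$, without fixed points.
\item[(b)] If $\mathcal A$ is a hyperbolic set without equilibria and with a nontrivial unstable bundle, then $\mathcal A_R$ has no fixed points, and every orbit in it has a positive Lyapunov exponent.
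\end{enumerate}
\end{LEMMA}

\begin{PROOF}
The map $R$ embeds $V$ into its interior. For fixed $t$, the iterate $R^{\lfloor t/\delta\rfloor}$ tends to $\varphi^t$ in $C^1(V)$ as $\delta\to0$ and $\tilde X\to X$ in $C^1$. This is the convergence of Euler's method for the equation and its variational equation. Taking $t$ large, we see that $\mathcal A_R$ lies in any prescribed neighborhood of $\mathcal A$. Since $X\ne0$ on $\mathcal A$, there are no fixed points in $\mathcal A_R$. Note that $\mathcal A_R$ is also the maximal invariant set in $V$ of every iterate of $R$.

In case~(a), $\mathcal A$ is normally hyperbolic for $\varphi^1$. By the persistence theorem~\cite[Theorem~4.1]{HPS}, the maximal invariant set of any $C^1$-close map, in a fixed neighborhood of $\mathcal A$, is a $C^1$ circle close to $\mathcal A$. Apply this to $R^{\lfloor1/\delta\rfloor}$.

In case~(b), there are a time $t$ and a continuous field of closed cones near $\mathcal A$, surrounding the strong unstable bundle, with the following property. The derivative of $\varphi^t$ maps the cones strictly into the cones and expands their vectors by a factor greater than two. This property is open in $C^1$, so it holds for $R^{\lfloor t/\delta\rfloor}$ on $\mathcal A_R$. Vectors in the cones therefore grow exponentially along every orbit in $\mathcal A_R$.
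\end{PROOF}

\end{document}
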